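\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newcommand{\M}[4]{\begin{pmatrix}#1&#2\\[1.5mm]#3&#4\end{pmatrix}}
\newcommand{\eps}{\epsilon}
\newcommand{\z}{\zeta_3}

\begin{document}

\begin{center}
{\Large\bf\boldmath Three-Loop QCD Anomalous Dimensions and NNLO Evolution
of the $\Delta F=2$ Operators of the SMEFT}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the three-loop QCD anomalous dimension matrix (ADM) of the
left-right $\Delta F=2$ operators for any number of flavours $N_f$, together
with their two-loop matching at heavy-quark thresholds. Combined with the known
left-left result, this takes the QCD evolution of all dimension-six
$\Delta F=2$ operators of the Standard Model Effective Field Theory (SMEFT)
from NLO to NNLO. No new loop integral is needed. The $N_f$-independent terms
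are extracted from the three-loop ADM of the QCD penguin operators by solving a
matrix Riccati equation. The other terms follow from a crossing relation, which
expresses them through the left-left ADM and the anomalous dimensions of quark
bilinears. At two loops both steps reproduce the known matrix. In the
NDR-$\overline{\rm MS}$ scheme the NNLO terms change the entries of the
evolution matrix by about $10^{-3}$ above the electroweak scale, and by up to
$10^{-2}$ between that scale and $m_b$.
\end{abstract}

\section{Introduction}

Neutral meson mixing probes very short distances, above all through the
left-right (LR) four-quark operators, which QCD running strongly enhances.
Aebischer, Buras and Kumar \cite{ABK} obtained the NLO QCD evolution of the
$\Delta F=2$ operators in the Warsaw basis \cite{Warsaw} of the SMEFT and in
the JMS basis \cite{JMS} of the Weak Effective Theory (WET). The next order
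requires three-loop ADMs.

What is known can be summarized as follows.
\begin{itemize}
\item The two-loop QCD ADMs of all $\Delta F=2$ operators were calculated in
\cite{Ciuchini,BMU}. Two-loop running is now available for the WET
\cite{AMPV,NS}, for the SMEFT including Yukawa and electroweak terms
\cite{BFT}, and for current-current diagrams in general theories \cite{ADMPV}.
\item At three loops, Gorbahn and Haisch \cite{GH} calculated the mixing of the
Standard Model current-current and QCD penguin operators. The anomalous
dimension of the left-left (LL) $\Delta F=2$ operator is known at this order too
\cite{BGHN,BG}.
\item The ADM of the LL current-current operators has been extended to four
loops \cite{BSS}.
\end{itemize}
To our knowledge the evolution of the LR $\Delta F=2$ operators has remained at
NLO.\footnote{Ref.~\cite{RSS} studies the scaling dimensions of four-quark
operators in the conformal window, using antisymmetrized Dirac structures. Its
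spectrum may include the fixed-point eigenvalues of the LR matrix. We have seen
only excerpts of that work and have made no comparison with it.}
Their three-loop ADM cannot be read off from \cite{GH}, because there it is
summed with penguin contributions and written in a basis that mixes the two
chiralities.

Here we derive this matrix. The result is eq.~\eqref{eq:main}. At two loops,
relations between chirality sectors and the reuse of $\Delta F=1$ results go
back to \cite{Ciuchini,BMU}. We also use the colour-operator notation of
\cite{CS} and the scheme transformations of \cite{GH,BSS}. The new steps are the
separation of chiralities in Section~\ref{sec:quenched}, which needs no
diagram-by-diagram information, and the crossing relation \eqref{eq:cross}.

Section~\ref{sec:basic} collects the formulae for the evolution and for changes
of scheme. Section~\ref{sec:adm} derives the ADM and the threshold corrections.
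Their size is examined in Section~\ref{sec:num}, and we conclude in
Section~\ref{sec:concl}. The input from \cite{GH} is listed in the appendix.

\section{Basic Formulae for NNLO QCD RG Evolution}\label{sec:basic}

\subsection{Evolution Matrix}

We set $N_c=3$, $f=N_f$, $a=\alpha_s/4\pi$ and $d=4-2\eps$. A dot stands for
$\mu\,d/d\mu$. Renormalized operators and Wilson coefficients obey
\begin{equation}
\dot Q=-\gamma\,Q,\qquad \dot{\mathcal C}=\gamma^T\mathcal C,\qquad
\gamma=a\gamma_0+a^2\gamma_1+a^3\gamma_2+\dots,
\end{equation}
and $\dot a=-2(\beta_0a^2+\beta_1a^3+\beta_2a^4+\dots)$ with
\begin{equation}
\beta_0=11-\tfrac23f,\qquad \beta_1=102-\tfrac{38}3f,\qquad
\beta_2=\tfrac{2857}2-\tfrac{5033}{18}f+\tfrac{325}{54}f^2 .
\end{equation}
The coefficients evolve with \cite{GH}
\begin{equation}\label{eq:U}
U(\mu_1,\mu_2)=K(\mu_1)
\left[\frac{a(\mu_2)}{a(\mu_1)}\right]^{\gamma_0^T/2\beta_0}K^{-1}(\mu_2),
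\qquad K=1+aJ_1+a^2J_2 .
\end{equation}
Inserting this into the RG equation gives
\begin{equation}\label{eq:J}
\begin{aligned}
2\beta_0J_1+[\gamma_0^T,J_1]&=\tfrac{\beta_1}{\beta_0}\gamma_0^T-\gamma_1^T,\\
4\beta_0J_2+[\gamma_0^T,J_2]&=\tfrac{\beta_2}{\beta_0}\gamma_0^T
+\tfrac{\beta_1}{\beta_0}J_1\gamma_0^T-(\gamma_1^T+2\beta_1)J_1-\gamma_2^T .
\end{aligned}
\end{equation}

\subsection{Operators and Schemes}\label{sec:schemes}

Consider $(\bar\psi_3\gamma_\mu P_L\psi_1)(\bar\psi_4\gamma^\mu P_{L,R}\psi_2)$
with four distinct flavours and anticommuting $\gamma_5$. The column $Q$
contains its colour structures $1\otimes1$ and $T^A\otimes T^A$, in this order.
Let $\mathbf T_i$ be the colour charge of leg $i$, with all legs incoming. If
all legs have Casimir $C_F$, colour conservation gives
\begin{equation}\label{eq:su}
\begin{gathered}
s\equiv\mathbf T_1\!\cdot\!\mathbf T_2=\mathbf T_3\!\cdot\!\mathbf T_4,\qquad
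u\equiv\mathbf T_1\!\cdot\!\mathbf T_4=\mathbf T_2\!\cdot\!\mathbf T_3,\\
\mathbf T_1\!\cdot\!\mathbf T_3=\mathbf T_2\!\cdot\!\mathbf T_4=-C_F-s-u .
\end{gathered}
\end{equation}
For quarks in QCD,
\begin{equation}\label{eq:sumat}
s=\M{0}{1}{\frac29}{-\frac13},\qquad u=\M{0}{-1}{-\frac29}{-\frac76},\qquad
b\equiv s-u=\M{0}{2}{\frac49}{\frac56}.
\end{equation}

We abbreviate Dirac structures by
$x^j=\gamma_{\mu_1}\!\cdots\gamma_{\mu_j}\otimes
\gamma^{\mu_1}\!\cdots\gamma^{\mu_j}$.
In four dimensions $x^3=kx$, with $k=16$ for LL and $k=4$ for LR. Through three
loops a scheme is fixed by the evanescent operators
\begin{equation}\label{eq:E}
E_3=x^3-(k+e_1\eps+e_2\eps^2)\,x,\qquad
E_5=x^5-20x^3+64x-(h_1\eps+h_2\eps^2)\,x ,
\end{equation}
whose matrix elements are removed by finite counterterms \cite{BW}. We need the
following choices:
\begin{center}
\begin{tabular}{l|ccccc|l}
scheme&$k$&$e_1$&$e_2$&$h_1$&$h_2$&origin\\\hline
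CMM&16 or 4&0&0&0&0&\cite{CMM,GH}\\
L&16&$-16$&4&$-192$&304&$x^2\to d^2$\\
R&4&4&$-4$&48&$-96$&mirror image of L\\
V&4&$-8$&4&96&16&$x^2\to(d-2)^2$
\end{tabular}
\end{center}
The mirror image is obtained by reversing the Dirac matrices on one line:
\begin{equation}\label{eq:rev}
x\to x,\qquad x^3\to(6d-4)x-x^3,\qquad
x^5\to x^5-20(d-2)\left[x^3-(3d-2)x\right].
\end{equation}
Setting $x^2=d^2$ on the right-hand sides shows that scheme R has the
evanescent structures
\begin{equation}\label{eq:R}
x^3-(4+4\eps-4\eps^2)\,x,\qquad x^5-(16+128\eps-176\eps^2)\,x .
\end{equation}
At $\mathcal O(\eps)$ this is the Greek-projection scheme of \cite{BMU,ABK}.
Our final LR results refer to scheme R.

\subsection{Change of Scheme}

For $\Phi=x$ or $x^3$, the three types of one-gluon exchange produce the Dirac
structures $x^2\Phi$, $4\Phi$ and $(20-x^2)\Phi$, up to $\mathcal O(\eps)$. The
one-loop ADM therefore multiplies $\Phi$ by $s(x^2-4)+u(16-x^2)$. This gives
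$\gamma_0=12s$ for LL and $\gamma_0=12u$ for LR. In the CMM scheme the one-loop
mixing is
\begin{equation}
Q\to\gamma_0Q+bE_3,\qquad E_3\to\gamma_0E_3+b\,[E_5+(20-2k)E_3].
\end{equation}
The renormalized operator, written in terms of bare ones, is then
\begin{equation}\label{eq:Z}
Q+\frac a{2\eps}(\gamma_0Q+bE_3)+a^2\left[\frac{z_3E_3+z_5E_5}{\eps^2}
+\frac{b'E_3+nE_5}{4\eps}+(\text{poles})\,Q\right].
\end{equation}
The double poles follow from the one-loop mixing:
\begin{equation}
z_3=\tfrac18\{\gamma_0,b\}+\tfrac18(20-2k)\,b^2-\tfrac14\beta_0b,\qquad
z_5=\tfrac18b^2 .
\end{equation}
The single poles are known for LL \cite{CMM,GGH} (for $n$ see also eq.~(88) of
\cite{BSS}):
\begin{equation}\label{eq:bn}
b'=\M{\frac{32}9}{\frac{119}4}{-\frac1{18}}{\frac{1531}{72}}-\frac f9\,b,\qquad
n=\M{-\frac7{18}}{-\frac{35}{48}}{-\frac{35}{216}}{\frac1{96}} .
\end{equation}
They hold for LR as well. Indeed \eqref{eq:Z} is minimal subtraction in the
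basis $x^j$, and there the chiral projectors play no role.

To pass to a general scheme, rewrite \eqref{eq:Z} in terms of the operators
\eqref{eq:E}, multiply by $1-\frac a2(e_1+e_2\eps)b+a^2\rho_2$, and require
that the corrections to the coefficient of $Q$ have no finite part. In four
dimensions $Q'=\rho\,Q$ with $\rho=1+a\rho_1+a^2\rho_2$ and
\begin{equation}\label{eq:rho}
\rho_1=-\tfrac12e_1b,\qquad
\rho_2=\tfrac14e_1^2b^2+e_2\left(\tfrac14b\gamma_0-z_3\right)-h_2z_5
-\tfrac14(e_1b'+h_1n),
\end{equation}
in accordance with \cite{GH,BSS}. What is left over is $a^2$ times a finite
multiple of $E_3$. Its matrix elements start at $\mathcal O(a^3)$, so it does
not affect $\gamma_2$. For the same reason multiples of $E_3$ may be added to
$E_5$. Explicitly,
\begin{equation}\label{eq:rhos}
\begin{aligned}
\rho^{\rm L}_1&=8b,&
\rho^{\rm L}_2&=32b^2+\tfrac12[b,\gamma_0]+\beta_0b+4b'+48n,\\
\rho^{\rm R}_1&=-2b,&
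\rho^{\rm R}_2&=22b^2-\tfrac12[b,\gamma_0]-\beta_0b-b'-12n,\\
\rho^{\rm V}_1&=4b,&
\rho^{\rm V}_2&=8b^2+\tfrac12[b,\gamma_0]+\beta_0b+2b'-24n .
\end{aligned}
\end{equation}
From $\gamma'\rho=\rho\gamma-\dot\rho$ one has
\begin{equation}\label{eq:change}
\begin{aligned}
\gamma_1'&=\gamma_1+[\rho_1,\gamma_0]+2\beta_0\rho_1,\\
\gamma_2'&=\gamma_2+[\rho_2,\gamma_0]+\rho_1\gamma_1-\gamma_1'\rho_1
+4\beta_0\rho_2+2\beta_1\rho_1 .
\end{aligned}
\end{equation}

\section{Three-Loop ADMs in the JMS and SMEFT Bases}\label{sec:adm}

\subsection{Terms without Quark Loops}\label{sec:quenched}

The operators of \cite{GH} form three singlet-octet pairs. They are the
current-current operators $Q_c=(Q_2,Q_1)$, with flavours $(\bar sc)(\bar cb)$,
and the penguin operators $V=(Q_3,Q_4)$ and $W=(Q_5,Q_6)$. The last two pairs
have the form $(\bar s_L\dots b_L)\sum_q(\bar q\dots q)$ with Dirac structures
$x$ and $x^3$ respectively. In $2\times2$ blocks,
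\begin{equation}\label{eq:blocks}
\dot Q_c=-(cQ_c+pV+qW),\qquad \dot V=-(AV+BW),\qquad \dot W=-(CV+DW).
\end{equation}
Every closed quark loop gives a factor $f$. In this subsection we set $f=0$,
which keeps exactly the diagrams without such loops. No Dirac traces occur.

Let $L$ and $R$ be the parts of $V$ in which the summed quark is left-handed
and right-handed, both renormalized in the CMM scheme. They have four
properties.
\begin{enumerate}
\item The relation $V=L+R$ survives renormalization, because all three
operators are minimally subtracted in the basis $x^j$.
\item An open penguin contraction of $R$ would join fields of opposite
chirality through a massless line, so it vanishes. Only current-current
diagrams remain. Hence $\dot R=-\gamma R$, where $\gamma$ is the LR ADM in the
CMM scheme.
\item $L$ has the same current-current diagrams as $Q_c$. It has each penguin
diagram of $Q_c$, with its counterterms, twice: once from the $b$ term and once
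from the $s$ term of the flavour sum. Hence $\dot L=-(cL+2pV+2qW)$.
\item In four dimensions $(L,R)$ spans the same space as $(V,W)$. Hence
$W=XL+YR$ with finite matrices
\[
X=16+aX_1+a^2X_2+\dots,\qquad Y=4+aY_1+a^2Y_2+\dots
\]
\end{enumerate}
Define $\tilde A=A-2p$ and $\tilde B=B-2q$. The coefficients of $L$ and $R$ in
$\dot R=\dot V-\dot L$ give
\begin{equation}\label{eq:alg}
c=\tilde A+\tilde BX,\qquad \gamma=\tilde A+\tilde BY .
\end{equation}
The same coefficients in the derivative of $W=XL+YR$ give
\begin{align}
\dot X&=-C-DX+X(A+BX),\label{eq:ricX}\\
\dot Y&=-C-DY+2X(p+qY)+Y(\tilde A+\tilde BY).\label{eq:ricY}
\end{align}
These equations determine $X$ and $Y$ from the published ADM alone.

Since $\tilde B_0=b$ is invertible, the first relation in \eqref{eq:alg} yields
\begin{equation}
X_1=\M{64}{-\frac{128}3}{-\frac{32}3}{-\frac{584}9},\qquad
X_2=\M{\frac{9152}{27}}{-\frac{39032}{81}}{-\frac{3928}{81}}{-\frac{89510}{243}} .
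\end{equation}
With $q_0=0$, $D_0-4b=c_0$ and $\beta_0=11$, the $\mathcal O(a^{j+1})$ part of
\eqref{eq:ricY} is
\begin{equation}\label{eq:syl}
c_0Y_j-Y_j\gamma_0-22j\,Y_j=S_j,\qquad j=1,2,
\end{equation}
where
\begin{align}
S_1={}&-C_1-4D_1+2X_1p_0+32(p_1+4q_1)+4(\tilde A_1+4\tilde B_1),\\
S_2={}&-C_2-4D_2-D_1Y_1+204Y_1+Y_1\gamma_1+2X_2p_0+2X_1(p_1+4q_1)\notag\\
&+32(p_2+4q_2+q_1Y_1)+4(\tilde A_2+4\tilde B_2+\tilde B_1Y_1).
\end{align}
The eigenvalues of $c_0$ are $4,-8$ and those of $\gamma_0$ are $2,-16$. No
difference equals 22 or 44, so \eqref{eq:syl} has a unique solution. The input
of the appendix gives
\begin{align}
S_1&=\M{\frac{15104}9}{-\frac{1312}3}{-\frac{7552}{27}}{-\frac{4384}9},&
Y_1&=\M{-64}{\frac{160}3}{\frac{32}3}{\frac{568}9},\\
S_2&=\M{\frac{13984352}{243}}{\frac{2202448}{81}}
{-\frac{19367680}{729}}{\frac{3213088}{243}},&
Y_2&=\M{-\frac{34448}{27}}{-\frac{126008}{81}}
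{\frac{37528}{81}}{-\frac{84416}{243}} .
\end{align}
The second relation in \eqref{eq:alg} now gives the LR ADM in the CMM scheme at
$f=0$:
\begin{equation}\label{eq:cmm}
\gamma_1=\M{-\frac{28}3}{-146}{-\frac{580}9}{-\frac{925}6},\qquad
\gamma_2=\M{-318}{-\frac{17809}4}{-\frac{10975}{18}}{-\frac{37769}{12}}
+\z\M{-224}{924}{\frac{616}3}{224}.
\end{equation}
We convert it to scheme R by means of \eqref{eq:change} and
\begin{equation}
\rho_2^{\rm R}=\M{\frac{62}3}{\frac83}{\frac{88}{27}}{\frac{77}{18}}+\frac79f\,b .
\end{equation}
This yields the $f^0$ terms of \eqref{eq:nlo} and \eqref{eq:main} below.

\subsection{Terms with Quark Loops}\label{sec:loops}

\subsubsection{Colour structure and crossing}

Let the gauge group be semisimple with a single coupling and a common $C_A$.
Let the four legs and the sea quarks all have Casimir $C_F$. In a three-loop
current-current diagram, a quark loop lies either in a one- or two-loop gluon
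self-energy or in a one-loop three-gluon vertex. The former is proportional to
$\delta^{AB}$. The latter is proportional to $f^{ABC}$ once the two
orientations of the loop are added. Up to factors of $T_Ff$, $C_F$ and $C_A$,
the colour factor is thus that of a diagram with at most two loops.

Such a diagram has at most two gluon exchanges or a single $f^{ABC}$, and
$f^{ABC}T_i^AT_j^BT_l^C$ is proportional to
$[\mathbf T_i\!\cdot\!\mathbf T_j,\mathbf T_i\!\cdot\!\mathbf T_l]$ for three
different legs. After commuting generators, its colour factor has degree at
most two in the $\mathbf T_i\!\cdot\!\mathbf T_j$. Subtractions, including the
finite ones, carry the colour factor of the diagram to which they belong.

By \eqref{eq:su}, the $f$-dependent part of the three-loop LL ADM in scheme L
is therefore a polynomial $P(s,u)$ of degree at most two in the non-commuting
variables $s$ and $u$. Its coefficients depend only on $C_F$, $C_A$ and $T_Ff$.
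The same is true of the complete two-loop ADM.

Now write the second current of an LR operator in terms of charge-conjugate
fields. It becomes left-handed, legs 2 and 4 are interchanged, and its Dirac
matrices are reversed. The last step turns scheme R into scheme L by
\eqref{eq:rev}. No Fierz identity is used, so this holds diagram by diagram in
$d$ dimensions. The corresponding part of the LR ADM in scheme R is
consequently $P(u,s)$.

The polynomial has seven coefficients, and the LL matrix of QCD supplies four
conditions. Three more come from the group $SU(3)\times SU(3)$, with equal
couplings and $f$ triplets for each factor. It has the same $C_F$, $C_A$ and
$T_Ff$ as QCD. Let two legs form a singlet under the first factor and the other
two a singlet under the second. The two pairs then do not interact, and the
three pairings realize
\begin{equation}\label{eq:points}
P(0,0)=0,\qquad P(-\tfrac43,0)\equiv F_S,\qquad P(0,-\tfrac43)\equiv F_V .
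\end{equation}
The first value vanishes because the operator is then a product of two
conserved currents.

Let $M=P(s,u)$ and $N=P(u,s)$, evaluated on the matrices \eqref{eq:sumat}. Then
\begin{equation}\label{eq:cross}
\boxed{\begin{aligned}
N_{11}&=M_{11},\qquad N_{12}=\tfrac{15}4M_{11}-M_{12},\qquad
N_{21}=\tfrac56M_{11}-M_{21},\\
N_{22}&=M_{22}-\tfrac{25}{56}M_{11}+\tfrac5{42}M_{12}+\tfrac{15}{28}M_{21}
+\tfrac{45}{56}(F_S-F_V).
\end{aligned}}
\end{equation}
Both sides are linear in $P$, and $P$ has no constant term. It therefore
suffices to verify \eqref{eq:cross} for $s$, $u$ and
\[
s^2=\M{\frac29}{-\frac13}{-\frac2{27}}{\frac13},\quad
u^2=\M{\frac29}{\frac76}{\frac7{27}}{\frac{19}{12}},\quad
su=\M{-\frac29}{-\frac76}{\frac2{27}}{\frac16},\quad
us=\M{-\frac29}{\frac13}{-\frac7{27}}{\frac16}.
\]
For these six monomials $F_S-F_V=-\frac43,\frac43,\frac{16}9,-\frac{16}9,0,0$,
and \eqref{eq:cross} holds in each case.

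\subsubsection{The two factorized configurations}

For $(s,u)=(-\frac43,0)$ gluons connect only leg 1 to leg 2 and leg 3 to leg 4.
Every counterterm then multiplies the Dirac structure by a polynomial in $x^2$.
The same diagrams renormalize the bilinear with $r$ antisymmetrized Dirac
matrices, on which $x^2$ takes the value $(d-2r)^2$. In the scheme
$x^2\to(d-2r)^2$ the evanescent operators are the multiples of $x^2-(d-2r)^2$,
and they mix only among themselves. The ADM in this scheme is thus exactly twice
that of the bilinear.

Scheme L has $r=0$, so $F_S$ is the relevant part of $-2\gamma_m$ \cite{VLR}:
\begin{equation}\label{eq:FS}
-2\gamma_m=-16a-\left(\tfrac{808}3-\tfrac{80}9f\right)a^2
-\left[4996-\left(\tfrac{8864}{27}+\tfrac{640}3\z\right)f
-\tfrac{560}{81}f^2\right]a^3 .
\end{equation}

By crossing, $F_V$ is the relevant part of the LR ADM in scheme R at
$(s,u)=(-\frac43,0)$. Scheme V has $r=1$, so there this ADM vanishes. To convert
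from V to R we need $b'$ and $n$ for this configuration, which has $b=-\frac43$.
With $m=r-2$, the two-loop anomalous dimension of the bilinear is
\cite{BroadGro}
\begin{equation}
\gamma_1^{[r]}=-\tfrac89(m^2-1)(m^2+19)-\tfrac49\beta_0(m+1)(m-13),
\end{equation}
normalized so that $\gamma^{[0]}=-\gamma_m$.

Let the two-loop ADM for minimal subtraction in the basis $x^j$ be
multiplication by $\Gamma(x^2)$. Since $(d-2r)^2=4m^2+8m\eps+\dots$, we have
$\rho_1=\frac{16}3m$, and \eqref{eq:change} gives
$2\gamma_1^{[r]}=\Gamma(4m^2)+\frac{32}3\beta_0m$ for every $r$. Hence
\begin{equation}
\Gamma(y)=-\tfrac19(y-4)(y+76)-\tfrac29\beta_0(y-52).
\end{equation}
Decomposing $\Gamma(x^2)\,x$ into $x$, $E_3$ and $E_5$ gives $n=-\frac19$ and
$b'=-\frac{92}9-\frac29\beta_0$. From \eqref{eq:rhos},
\begin{equation}\label{eq:ell}
\ell\equiv\ln\frac{\rho^{\rm R}}{\rho^{\rm V}}
=8a+\left(\tfrac{584}9+\tfrac{10}3\beta_0\right)a^2 .
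\end{equation}
The ADM in scheme R is
\begin{equation}\label{eq:FV}
-\dot\ell=16\beta_0a^2
+\left(\tfrac{2336}9\beta_0+\tfrac{40}3\beta_0^2+16\beta_1\right)a^3 .
\end{equation}
Its $f$-dependent three-loop part is
$F_V=-\frac{15424}{27}f+\frac{160}{27}f^2$.

\subsubsection{The left-left input}

It remains to transform the block $c$ of \eqref{eq:blocks}, with its full $f$
dependence, to scheme L. Equation \eqref{eq:rhos} gives
\begin{equation}
\rho_2^{\rm L}=\M{24}{\frac{451}3}{\frac{290}{27}}{\frac{2617}{18}}
-\frac{10}9f\,b .
\end{equation}
From \eqref{eq:change} the two-loop matrix is
\begin{equation}\label{eq:c1L}
c_1^{\rm L}=\M{-\frac{28}3}{163-\frac{44}3f}
{\frac{758}9-\frac{88}{27}f}{\frac{295}3-\frac{64}9f},
\end{equation}
and the $f$-dependent part of the three-loop matrix is
\begin{equation}\label{eq:M}
M=f\M{-\frac{364}{27}}{-\frac{5737}9}{-\frac{7802}{81}}{-\frac{1301}3}
-160\,\z f\,s+f^2\M{0}{-\frac{20}{27}}{-\frac{40}{243}}{\frac{560}{81}} .
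\end{equation}
Inserting $M$, $F_S$ and $F_V$ into \eqref{eq:cross} yields the $f$ and $f^2$
terms of \eqref{eq:main}.

\subsection{JMS and SMEFT}

The LR $\Delta F=2$ operators of the JMS basis are
\begin{equation}
Q^{V1,LR}=(\bar d_i\gamma_\mu P_Ld_j)(\bar d_i\gamma^\mu P_Rd_j),\qquad
Q^{V8,LR}=(\bar d_i\gamma_\mu P_LT^Ad_j)(\bar d_i\gamma^\mu P_RT^Ad_j).
\end{equation}
They have no penguin contractions, and massless QCD treats their left- and
right-handed fields as distinct flavours. They therefore renormalize like the
LR column $Q$ of Section~\ref{sec:schemes}. So do the $\Delta F=2$ components
of the Warsaw operators $(\mathcal O^{(1)}_{qd},\mathcal O^{(8)}_{qd})$ and
$(\mathcal O^{(1)}_{qu},\mathcal O^{(8)}_{qu})$, for which $f=6$. In the scheme
\eqref{eq:R} we have found
\begin{equation}\label{eq:nlo}
\gamma_0^{\rm LR}=\M{0}{-12}{-\frac83}{-14},\qquad
\gamma_1^{\rm LR}=\M{-\frac{28}3}{-198+\frac{44}3f}
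{-92+\frac{88}{27}f}{-\frac{1145}6+\frac{46}9f},
\end{equation}
and, as our main result,
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
\gamma_2^{\rm LR}={}&
\M{\frac{6346}9-224\z}{-\frac{61627}{12}+924\z}
{-\frac{33061}{54}+\frac{616}3\z}{-\frac{130699}{36}+224\z}\\[2mm]
&+f\M{-\frac{364}{27}}{\frac{5282}9+160\z}
{\frac{6892}{81}+\frac{320}9\z}{\frac{3019}{18}+\frac{560}3\z}
+f^2\M{0}{\frac{20}{27}}{\frac{40}{243}}{\frac{610}{81}} .
\end{aligned}}
\end{equation}

The other $\Delta F=2$ coefficients of the SMEFT are
$\mathcal C^{(1)}_{qq}+\mathcal C^{(3)}_{qq}$, $\mathcal C_{dd}$ and
$\mathcal C_{uu}$. Each evolves multiplicatively in QCD. In the scheme of
\cite{BG}, which also extends that of \cite{ABK}, the known result is
$\gamma_0^{\rm LL}=4$, $\gamma_1^{\rm LL}=-7+\frac49f$ and
\begin{equation}\label{eq:LL}
\gamma_2^{\rm LL}=\tfrac{275267}{150}-\tfrac{52891}{675}f-\tfrac{260}{81}f^2
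-\left(672+\tfrac{160}3f\right)\z .
\end{equation}
In the operator ordering of \cite{ABK} the complete three-loop matrix is
$\mathrm{diag}(\gamma_2^{\rm LL},\gamma_2^{\rm LL},\gamma_2^{\rm LR})$, in the
JMS basis and in the SMEFT alike.

\subsection{Checks}

\begin{itemize}
\item The two-loop LR matrix was not an input. Its $f^0$ part follows from
\eqref{eq:cmm}. Independently, the whole matrix follows from \eqref{eq:cross},
using \eqref{eq:c1L} and the $a^2$ terms of \eqref{eq:FS} and \eqref{eq:FV}.
Both routes give \eqref{eq:nlo}, in agreement with \cite{BMU,ABK}.
\item Equation \eqref{eq:ricX} was not used. At $\mathcal O(a^3)$ it imposes
four relations on the three-loop input, and all four hold.
\item The matrices $X_2$ and $Y_2$ arise from poles of two-loop integrals and
must be rational. All $\z$ terms of the input cancel in their eight entries.
\item Equation \eqref{eq:syl} for $j=2$ and equation \eqref{eq:cross} each
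involve a division by 7. This factor cancels in both results.
\end{itemize}

\subsection{Flavour Thresholds}

NNLO evolution also requires two-loop matching when a heavy quark $h$, not
contained in the operator, is integrated out. At $\mu=m_h(m_h)$ write
\begin{equation}
Q^{(f)}=(1+a^2\Delta)\,Q^{(f-1)},\qquad
\mathcal C^{(f-1)}=(1+a^2\Delta^T)\,\mathcal C^{(f)} .
\end{equation}
The diagrams have a single gluon with a heavy-quark loop inserted. Thus
$\Delta$ has degree one in $s$ and $u$, and the three configurations of
\eqref{eq:points} fix it. For LR operators in scheme R they give the following.
\begin{itemize}
\item At $(s,u)=(0,0)$ current conservation gives $\Delta=0$.
\item At $(0,-\frac43)$ the operator is a product of scalar densities. The mass
decoupling relation $m^{(f-1)}=(1+\frac{89}{27}a^2)\,m^{(f)}$ \cite{CKS} gives
$\Delta=\frac{178}{27}$.
\item At $(-\frac43,0)$ the operator is $e^\ell$ times a product of conserved
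currents. Since $a^{(f)}=a^{(f-1)}+\mathcal O(a^3)$, eq.~\eqref{eq:ell} gives
$\Delta=-\frac{20}9$.
\end{itemize}
Hence
\begin{equation}\label{eq:thr}
\boxed{\Delta^{\rm LR}=\tfrac53\,s-\tfrac{89}{18}\,u
=\M{0}{\frac{119}{18}}{\frac{119}{81}}{\frac{563}{108}} .}
\end{equation}
The threshold corrections for the LL sector are treated in \cite{BGHN,BG}.

\section{Numerical Analysis}\label{sec:num}

The numbers in this section are direct evaluations of the formulae above. The
matrices $J_1$ are those of \cite{ABK}. For $J_2$, eq.~\eqref{eq:J} gives in
the LR sector
\begin{equation}
J_2^{(6)}=\M{31.5}{-3.5}{66.4}{39.7},\quad
J_2^{(5)}=\M{31.3}{-7.4}{78.4}{24.4},\quad
J_2^{(4)}=\M{40.1}{-10.9}{112.1}{13.4},
\end{equation}
where the superscript is $f$. The corresponding LL values are $-4.3$, $-7.4$
and $-10.2$. For $f=3$ the form \eqref{eq:U} is singular already at NLO,
because $2\beta_0$ equals the difference of the eigenvalues of
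$\gamma_0^{\rm LR}$. The ADM is regular there and the RG equation can be
integrated directly.

Below we expand \eqref{eq:U} and show its LO, NLO and NNLO terms in this order.

\subsection{WET}

For $f=5$ and the illustrative values $\alpha_s(\mu_{\rm ew})=0.108$ and
$\alpha_s(m_b)=0.225$,
\begin{equation}
U^{\rm LR}=\M{1.047}{0.184}{0.828}{2.013}+\M{0.025}{0.063}{0.089}{0.135}
+\M{-0.005}{-0.006}{-0.002}{0.009}.
\end{equation}
Each NNLO entry is less than a fifth of the NLO one. The largest relative
change, about $-2\%$, is in the contribution of the octet coefficient to the
singlet one.

\subsection{SMEFT}

For $f=6$ we take $\alpha_s(\Lambda)=0.072$ and $\alpha_s(\mu_{\rm ew})=0.109$,
corresponding roughly to $\Lambda=10$~TeV and $\mu_{\rm ew}=160$~GeV. Then
\begin{equation}
U^{\rm LR}=\M{1.0162}{0.0983}{0.4425}{1.5325}+\M{0.0056}{0.0179}{0.0234}{0.0384}
+\M{-0.0007}{-0.0010}{-0.0013}{0.0012}.
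\end{equation}
No entry changes by more than about one percent at NNLO.

\section{Conclusions}\label{sec:concl}

We have obtained the following results.
\begin{itemize}
\item The three-loop QCD ADM of the LR $\Delta F=2$ operators for any $N_f$,
eq.~\eqref{eq:main}. It applies to every LR vector operator without penguin
contractions.
\item The crossing relation \eqref{eq:cross}, which gives the whole two-loop LR
matrix and all three-loop quark-loop terms from LL and bilinear results.
\item The two-loop threshold matching \eqref{eq:thr}.
\item With the known result \eqref{eq:LL}, the NNLO QCD evolution of all
dimension-six $\Delta F=2$ operators of the SMEFT and of their JMS
counterparts.
\end{itemize}
The NNLO terms are small in the scheme used here, but they are scheme
dependent. This dependence cancels against two-loop matching at $\Lambda$ and
two-loop conversion of the hadronic matrix elements, provided that both use
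\eqref{eq:R}. Yukawa and electroweak running through two loops can be taken
from \cite{BFT} after conversion to a common scheme. The scalar $LL$ and $RR$
operators of the WET, which the SMEFT does not generate at dimension six, are
not covered by our derivation.

\appendix
\section{Input Matrices}

These are the blocks \eqref{eq:blocks} of eqs.~(36)--(38) of \cite{GH}, with the
singlet operator first in each pair. The current-current block is needed for
general $f$:
\begin{gather*}
c_0=\M{0}{12}{\frac83}{-4},\qquad
c_1=\M{-\frac{28}3}{-45+\frac{20}3f}{-26+\frac{40}{27}f}{-\frac{145}3+\frac{16}9f},\\
c_2=\M{\frac{1298}3-224\z}{\frac{307}2-1344\z}
{\frac{475}9-\frac{896}3\z}{-\frac{1927}2+224\z}
+f\M{-\frac{76}3}{\frac{361}3}{\frac{362}{27}}{\frac{257}9}
-160\,\z f\,s+f^2\M{0}{-\frac{20}3}{-\frac{40}{27}}{\frac{40}9}.
\end{gather*}
The other blocks are needed only at $f=0$. At one loop $q_0=0$, $B_0=b$ and
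\[
p_0=\M{0}{\frac43}{0}{-\frac29},\quad
A_0=\M{0}{-\frac{52}3}{-\frac{40}9}{-\frac{160}9},\quad
C_0=\M{0}{-\frac{256}3}{-\frac{256}9}{-\frac{544}9},\quad
D_0=\M{0}{20}{\frac{40}9}{-\frac23}.
\]
At two loops,
\begin{align*}
p_1&=\M{-\frac{416}{81}}{\frac{1280}{81}}{-\frac{1412}{243}}{-\frac{1369}{243}},&
A_1&=\M{-\frac{4468}{81}}{-\frac{29129}{81}}{-\frac{13678}{243}}{-\frac{79409}{243}},&
C_1&=\M{-\frac{244480}{81}}{-\frac{29648}{81}}{\frac{77600}{243}}{-\frac{28808}{243}},\\
q_1&=\M{\frac{56}{81}}{\frac{35}{27}}{\frac{134}{243}}{-\frac{35}{162}},&
B_1&=\M{\frac{400}{81}}{\frac{3493}{108}}{\frac{509}{486}}{\frac{13499}{648}},&
D_1&=\M{\frac{23116}{81}}{\frac{3886}{27}}{-\frac{20324}{243}}{-\frac{21211}{162}}.
\end{align*}
At three loops,
\begin{align*}
p_2&=\M{\frac{69797}{2187}}{\frac{1457549}{8748}}
{\frac{269107}{13122}}{-\frac{2425817}{13122}}
+\z\M{\frac{2720}{27}}{-\frac{2768}{27}}{-\frac{1360}{81}}{-\frac{776}{81}},\\
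q_2&=\M{-\frac{37889}{8748}}{\frac{366919}{11664}}
{-\frac{343783}{52488}}{-\frac{37573}{69984}}
+\z\M{-\frac{248}{27}}{-\frac{110}9}{\frac{124}{81}}{\frac{100}{27}},\\
A_2&=\M{-\frac{4203068}{2187}}{-\frac{18422762}{2187}}
{-\frac{5875184}{6561}}{-\frac{70274587}{13122}}
+\z\M{-\frac{608}{27}}{\frac{39824}{27}}{\frac{27520}{81}}{\frac{16592}{81}},\\
B_2&=\M{\frac{674281}{4374}}{\frac{9284531}{11664}}
{\frac{2951809}{52488}}{\frac{3227801}{8748}}
+\z\M{-\frac{496}{27}}{-\frac{1921}9}{-\frac{3154}{81}}{\frac{200}{27}},\\
C_2&=\M{-\frac{194951552}{2187}}{-\frac{130500332}{2187}}
{\frac{162733912}{6561}}{\frac{13286236}{6561}}
+\z\M{\frac{87040}{27}}{\frac{238016}{27}}{\frac{174208}{81}}{-\frac{24832}{81}},\\
D_2&=\M{\frac{14732222}{2187}}{\frac{16521659}{2916}}
{-\frac{22191107}{13122}}{-\frac{32043361}{8748}}
+\z\M{-\frac{13984}{27}}{-\frac{22420}9}{-\frac{33832}{81}}{\frac{9248}{27}}.
\end{align*}

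\end{document}
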